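# On the wavefronts of the scalar Kolmogorov ecological equation: a direct approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hasík, Kopfová, Nábělková and Trofimchuk on the existence of semi-wavefronts for $u_t=u_{xx}+uG(K*u)$. We look for the logarithmic derivative of the profile, which lies between two constants. A single fixed point argument then covers the critical speed, the Allee effect and all kernels. We also shorten the proofs of their theorems on the uniqueness of monotone wavefronts and on the shape of waves in the food-limited model with the weak generic delay kernel. For this model, we confirm their conjecture that every semi-wavefront converges.

## 1. Introduction and main results

### 1.1. Travelling waves of the ecological equation

The Kolmogorov ecological equation

$$u_t=u_{xx}+u\,G(K*u),\qquad (K*u)(t,x)=\int_{\mathbb R}\int_{\mathbb R_+}K(s,y)u(t-s,x-y)\,ds\,dy, \tag{1}$$

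contains the delayed and nonlocal KPP-Fisher equations, the food-limited model, and models with an Allee effect. Throughout, $K\ge0$ has total mass one, and

$$G\in C(\mathbb R_+),\qquad (1-u)G(u)>0\quad\text{for } u\ge0,\ u\neq1. \tag{2}$$

Put $G^*=\max G$. The Allee effect corresponds to $G^*>G(0)$.

The function $u=\phi(x+ct)$, $c\geq 0$, solves (1) when

$$\phi''-c\phi'+\phi\,G(N*\phi)=0,\qquad (N*\phi)(t)=\int_{\mathbb R}\phi(t-s)\,N(ds), \tag{3}$$

where $N$ is the image of $K(s,y)\,ds\,dy$ under the map $(s,y)\mapsto cs+y$. We allow $N$ to be any Borel probability measure, so discrete delays are included. A *semi-wavefront* is a bounded $C^2$ solution $\phi\ge0$ of (3) with $\phi(-\infty)=0$ and $\liminf_{t\to+\infty}\phi(t)>0$. It is a *wavefront* if $\phi(+\infty)=1$. Each semi-wavefront is positive, since it is a nontrivial non-negative solution of a linear second order equation.

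Hasík, Kopfová, Nábělková and Trofimchuk [11] studied the existence, uniqueness and shape of these waves. Our main purpose is a simple proof of their existence theorem. It is given in Sections 2 and 3, which are independent of the rest of the paper. Sections 4 and 5 treat their Theorems 2 and 3. Their remaining theorem concerns a discrete delay; we reprove only its assertion that semi-wavefronts exist, which is a case of Theorem 1 below.

### 1.2. On the existence of semi-wavefronts

**Theorem 1.** *Assume (2). Equation (1) has a semi-wavefront for every speed $c\ge2\sqrt{G^*}$. It has none with speed $c<2\sqrt{G(0)}$.*

This is [11, Theorem 1], without the conditions imposed there on the one-sided derivatives of $G$ at $0$ and $1$. For $G(u)=1-u$, the result is due to Berestycki, Nadin, Perthame and Ryzhik [1] under restrictions on the kernel. Discrete delays were treated in [12], and general spatial kernels in [10].

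The proof in [11] develops the method of [10, 12] and rests on eight lemmas. Upper and lower solutions first produce a wave when the speed is supercritical, the kernel has compact support and there is no Allee effect. Three limiting procedures then remove these restrictions. The a priori bound distinguishes three cases, according to the shape of the wave and the support of the kernel.

We take $p=\phi'/\phi$ as the unknown. It solves a Riccati equation for which $c/2$ is a barrier as soon as $G\le c^2/4$, and a negative constant serves as the other barrier. We can also prescribe $\phi(0)$, which excludes the constant solutions. No approximation or case distinction is needed.

Several ingredients have precedents. The Riccati substitution is classical [9, Chapter XI], and it is used in [10, 12] to estimate profiles. The idea of Lemma 4, that a profile must increase wherever it is small, comes from [1]. The observation that a long stretch of high density makes the growth rate negative is used in [10]. To our knowledge, the fixed point formulation for these waves and the estimate in Lemma 5 are new.

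### 1.3. On the uniqueness of monotone wavefronts

**Theorem 2.** *Assume (2). Let $G$ be strictly decreasing and Lipschitz on $[0,1]$, with $G(1-x)=bx+O(x^{1+\alpha})$ as $x\to0^+$ for some $b,\alpha>0$. Suppose that $I(z)=\int e^{zs}N(ds)$ is finite on $(-\lambda_1,\lambda_0)$, where $\lambda_0,\lambda_1\in(0,+\infty]$, and that $I(z)\to+\infty$ as $z\to\lambda_0^-$. Then any two monotone wavefronts of (3) are translates of each other.*

This is [11, Theorem 2], which extends results of [7, 13]. As in [11, 13], we combine asymptotics with the sliding method [2], and we use the Laplace transform in the manner of [3, 5]. A Wronskian identity allows us to finish with one sliding argument.

### 1.4. On non-monotone and non-oscillating wavefronts

The food-limited model with the weak generic delay kernel is equation (1) with

$$G(u)=\frac{1-u}{1+\gamma u},\qquad K(s,y)=\frac{e^{-y^2/4s}}{\sqrt{4\pi s}}\,\frac{e^{-s/\tau}}{\tau},\qquad \gamma,\tau>0. \tag{4}$$

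**Theorem 3.** *For the model (4), the following statements hold.*

1. *Semi-wavefronts exist for every $c\ge2$, and each of them is a wavefront.*
2. *Every profile oscillates around $1$ at $+\infty$ if $\tau>(1+\gamma)/4$. Every profile is eventually monotone if $\tau\le(1+\gamma)/4$.*
3. *For each $\gamma\ge7$ there are positive $\tau_\#<(1+\gamma)/4$ and $c_0$ such that $\sup\phi>1$ for every profile with $\tau\in(\tau_\#,(1+\gamma)/4]$ and $c\ge c_0$. These wavefronts are neither monotone nor oscillating.*

This contains [11, Theorem 3]. There, asymptotically periodic profiles are not excluded, eventual monotonicity is asserted for large $c$, and $\gamma>7.29\ldots$ is required. The convergence in part 1 is conjectured in [11].

The proof in [11] uses the theories of monotone cyclic feedback systems and of singular perturbations. We need neither. The Lyapunov function used in [11] for the limiting planar system works at every finite speed, much as for predator-prey waves [6]. Part 3 follows from compactness and a barrier curve. The idea of a barrier is taken from [11], although our curve is different.

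The two textbook theorems that we cite are stated in the Appendix.

## 2. Two auxiliary results

Fix $c\ge2\sqrt{G^*}$ and choose, in this order:

- $r>0$ with $N([-r,r])\ge1/2$, and put $B=4e^{cr}$;
- $m>0$ with $G\ge-m^2$ on $[0,B]$, and put $k=c+2m$;
- $\varepsilon\in(0,1)$ with $\int\min\{B,\varepsilon e^{k|s|}\}\,N(ds)\le1/2$.

The last choice is possible by dominated convergence. Let

$$X=\{p\in C(\mathbb R):\ -m\le p\le c/2\}.$$

For $p\in X$, define

$$\phi_p(t)=\varepsilon\exp\int_0^tp(s)\,ds,\qquad a_p=G\big(N*\min\{\phi_p,B\}\big).$$

The function $a_p$ is continuous, and $-m^2\le a_p\le c^2/4$.

In this section we suppose that $p\in X$ solves

$$p'=cp-p^2-a_p, \tag{5}$$

and we write $\phi=\phi_p$, $a=a_p$. Equation (5) is equivalent to $\phi''-c\phi'+a\phi=0$.

**Lemma 4.** *We have $\phi(-\infty)=0$, and $\phi(t)>\varepsilon$ for $t>0$.*

*Proof.* Put $\delta=\min_{[0,1/2]}G>0$. If $\phi(t)\le\varepsilon$, then $\phi(t-s)\le\varepsilon e^{k|s|}$ for all $s$, because $|p|\le k$. The choice of $\varepsilon$ gives $a(t)\ge\delta$. Hence

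$$p'\le cp-\delta\quad\text{wherever }\phi\le\varepsilon. \tag{6}$$

Suppose that $\phi(t_0)\le\varepsilon$ and $p(t_0)\le0$. By (6), $p<0$ just after $t_0$. As long as $p<0$, the function $\phi$ decreases, so $p'\le-\delta$. Thus $p$ never returns to zero and tends to $-\infty$, contrary to $p\ge-m$.

Therefore $\phi'>0$ wherever $\phi\le\varepsilon$. Since $\phi(0)=\varepsilon$, it follows that $\phi>\varepsilon$ on $(0,+\infty)$ and $\phi<\varepsilon$ on $(-\infty,0)$. Integrating (6) over $[t,0]$, we get

$$c\ln\frac{\varepsilon}{\phi(t)}\ge\delta|t|+p(0)-p(t)\to+\infty\qquad(t\to-\infty).\qquad\square$$

**Lemma 5.** *We have $\phi\le B$ on $\mathbb R$.*

*Proof.* The function $w=c\phi-\phi'=(c-p)\phi$ satisfies $w\ge c\phi/2$ and $w'=a\phi$. Hence

$$(\ln w)'=\frac{a}{c-p}\le\frac c2 .$$

Suppose that $\phi(t_1)>2$. By Lemma 4, there is a last point $t_0<t_1$ with $\phi(t_0)=2$. There $\phi'(t_0)\ge0$, so $w(t_0)\le2c$.

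If $t_0+r\le t\le t_1-r$, then $\phi\ge2$ on $[t-r,t+r]$. Thus $(N*\min\{\phi,B\})(t)\ge1$, so $a(t)\le0$ and $(\ln w)'(t)\le0$. The remaining part of $[t_0,t_1]$ has length at most $2r$. Consequently,

$$\phi(t_1)\le\frac2c\,w(t_1)\le\frac2c\,e^{cr}w(t_0)\le4e^{cr}=B.\qquad\square$$

## 3. Existence of semi-wavefronts: proof of Theorem 1

### 3.1. The case $c\ge2\sqrt{G^*}$

The set $X$ is closed and convex in $C(\mathbb R)$, endowed with the topology of locally uniform convergence. Define

$$(\mathcal Tp)(t)=\int_t^{+\infty}e^{k(t-s)}\big(p^2+2mp+a_p\big)(s)\,ds,\qquad p\in X .$$

Since $x^2+2mx$ increases for $x\ge-m$,

$$-km\le-2m^2\le p^2+2mp+a_p\le\frac{c^2}4+mc+\frac{c^2}4=\frac{kc}2 .$$

Hence $\mathcal TX\subset X$. Moreover, the derivatives

$$(\mathcal Tp)'=k\,\mathcal Tp-(p^2+2mp+a_p) \tag{7}$$

are uniformly bounded, so $\mathcal TX$ is relatively compact. If $p_n\to p$ in $X$, dominated convergence gives $a_{p_n}\to a_p$ and then $\mathcal Tp_n\to\mathcal Tp$ pointwise. By equicontinuity, the last convergence is locally uniform. Thus $\mathcal T$ is continuous, and the Schauder-Tychonoff theorem provides a fixed point $p$.

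By (7), $p$ solves (5). Lemma 5 gives $a_p=G(N*\phi_p)$, so $\phi_p$ is a bounded positive solution of (3). By Lemma 4, it is a semi-wavefront.

### 3.2. The case $c<2\sqrt{G(0)}$

Let $\phi$ be a semi-wavefront with speed $c\in[0,2\sqrt{G(0)})$. By dominated convergence, $a=G(N*\phi)$ tends to $G(0)$ at $-\infty$. The positive function $v=e^{-ct/2}\phi$ solves

$$v''+(a-c^2/4)v=0,$$

and the coefficient has a positive limit at $-\infty$. By Sturm's comparison theorem, $v$ has zeros, a contradiction. $\square$

Negative speeds, which the definition excludes, are also impossible. Near $-\infty$ the function $e^{-ct}\phi'$ decreases, and it is positive at some point $t_0$ there. If $c<0$, this gives $\phi'\ge\phi'(t_0)>0$ on $(-\infty,t_0]$, contradicting $\phi>0$.

## 4. Monotone wavefronts: the uniqueness

Here and in Section 5 we use the following elementary formula. If $c>0$, the functions $v,f$ are bounded and continuous, and $v''-cv'=f$ on $\mathbb R$, then

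$$v'(t)=-\int_0^{+\infty}e^{-cs}f(t+s)\,ds. \tag{8}$$

In particular, profiles have bounded first and second derivatives.

Assume the hypotheses of Theorem 2. We may take $\alpha\le1$. The blow-up of $I$ forces $\rho:=N((0,+\infty))>0$. By Theorem 1, the existence of a wavefront implies that $z^2-cz+G(0)$ has real roots $0<\lambda\le\mu$.

### 4.1. Three auxiliary results

**Lemma 6.** *Let $0<\psi\le\phi\le1$ be solutions of (3) tending to $1$ at $+\infty$. Then $\phi/\psi$ is non-increasing, and either $\phi\equiv\psi$ or $\phi>\psi$ everywhere.*

*Proof.* The function $\omega=e^{-ct}(\phi'\psi-\phi\psi')$ vanishes at $+\infty$, and

$$\omega'=e^{-ct}\phi\psi\,[G(N*\psi)-G(N*\phi)]\ge0.$$

So $\omega\le0$, and $\phi/\psi$ is non-increasing with limit $1$. If neither alternative holds, there is $t_0$ such that $\phi>\psi$ on $(-\infty,t_0)$ and $\phi=\psi$ on $[t_0,+\infty)$. Then $\omega'(t_0)=0$. But $\rho>0$ gives $(N*\phi)(t_0)>(N*\psi)(t_0)$, so $\omega'(t_0)>0$. $\square$

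Taking $\phi\equiv1$, we see that monotone wavefronts are everywhere less than $1$.

**Lemma 7.** *Put $A(s)=\int_0^se^{-(\mu-\lambda)u}du$. Every monotone wavefront satisfies $\phi(t)\sim LA(-t)e^{\lambda t}$ as $t\to-\infty$, for some $L>0$.*

*Proof.* The function $p=\phi'/\phi\ge0$ satisfies $p'=-(\lambda-p)(\mu-p)+o(1)$ as $t\to-\infty$. Given $\eta>0$, near $-\infty$ we have $p'\le-\eta^2/2$ wherever $p\le\lambda-\eta$. Since $p$ cannot become negative, $\liminf_{t\to-\infty}p\ge\lambda$.

Thus $\phi=O(e^{\nu t})$ on $\mathbb R$ for $0<\nu<\lambda$, and $N*\phi=O(e^{\nu t})$ for small $\nu>0$. Since $G$ is Lipschitz, the positive function

$$g=e^{-\lambda t}\phi\,[G(0)-G(N*\phi)]$$

decays exponentially at both ends of $\mathbb R$. Now $v=e^{-\lambda t}\phi$ solves $v''-(\mu-\lambda)v'=g$, with $v,v'\to0$ at $+\infty$. Hence

$$v(t)=\int_t^{+\infty}A(s-t)g(s)\,ds.$$

The ratio $A(s-t)/A(-t)$ tends to $1$ as $t\to-\infty$. By concavity, it is at most $1+|s|$ for $t\le-1$. Dominated convergence gives the claim with $L=\int_{\mathbb R}g$. $\square$

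**Lemma 8.** *Every monotone wavefront satisfies $1-\phi(t)\sim Mt^je^{-\sigma t}$ as $t\to+\infty$, for some $M,\sigma>0$ and some integer $j\ge0$.*

*Proof.* Put $y=1-\phi$, $x=N*y$ and $f=\phi\,G(1-x)$, so that $y''-cy'=f$. For some $\kappa>0$ we have $f\ge\kappa x\ge\kappa\rho y$ on $\mathbb R_+$. By the maximum principle, $y(t)\le y(0)e^{-lt}$ there, where $l>0$ and $l(l+c)=\kappa\rho$.

So $\tilde y(z)=\int_{\mathbb R}e^{zt}y(t)\,dt$ converges on a maximal strip $0<\operatorname{Re}z<\sigma\le+\infty$. By (8) and Fubini's theorem, $z(z+c)\tilde y=\tilde f$ on this strip. For real $z\in(0,\sigma)$,

$$\tilde f(z)\ge\kappa\big(I(z)\tilde y(z)-1/z\big),\qquad z\tilde y(z)\ge e^{zt}y(t)\quad(t\in\mathbb R). \tag{9}$$

Taking $t=0$, we obtain $\kappa I(z)\le z(z+c)+\kappa/y(0)$. This inequality fails near $\lambda_0$; when $\lambda_0=+\infty$, note that $I$ grows at least exponentially because $\rho>0$. Therefore $\sigma<\lambda_0$.

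By (9), both $y$ and $x$ are $O(e^{-zt})$ for every $z\in(0,\sigma)$. Hence $R=f-bx=O(x^{1+\alpha}+xy)$ has a transform that is holomorphic for $0<\operatorname{Re}z<(1+\alpha)\sigma$ and bounded on closed substrips. The identity

$$\tilde y=\tilde R/\chi,\qquad \chi(z)=z(z+c)-bI(z),$$

extends $\tilde y$ meromorphically across $\operatorname{Re}z=\sigma$, with $\tilde y=O(|z|^{-2})$ as $|\operatorname{Im}z|\to\infty$. Shifting the contour in the inversion formula gives, for a small $\eta>0$,

$$y(t)=-\sum_{\operatorname{Re}z=\sigma}\operatorname{Res}\big(e^{-zt}\tilde y(z)\big)+O(e^{-(\sigma+\eta)t}).$$

The line $\operatorname{Re}z=\sigma$ contains a pole, by the maximality of $\sigma$. Since $|\tilde y(z)|\le\tilde y(\operatorname{Re}z)$ to the left of this line, $\sigma$ itself is a pole, and $\chi(\sigma)=0$. At every other point of the line,

$$|z(z+c)|>\sigma(\sigma+c)=bI(\sigma)\ge b|I(z)|,$$

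so $\chi(z)\ne0$. The sum is therefore $e^{-\sigma t}$ times a nonzero polynomial. $\square$

### 4.2. Proof of Theorem 2

Let $\phi,\psi$ be monotone wavefronts. By Lemma 7, we can translate one of them so that $\phi/\psi\to1$ at $-\infty$. By Lemma 8, $(1-\phi)/(1-\psi)$ has a limit in $[0,+\infty]$ at $+\infty$. Exchanging the profiles if necessary, we assume that this limit is at most $1$. The same lemmas then give, for each $s>0$, a number $T(s)$ such that

$$\phi(t+s)>\psi(t)\quad\text{for }|t|\ge T(s). \tag{10}$$

By monotonicity, (10) with $s=1$ and the inequality $\psi<1$ imply that $\phi(\cdot+s)\ge\psi$ on $\mathbb R$ for large $s$. Let $s_*$ be the infimum of all positive shifts with this property.

Suppose that $s_*>0$. Lemma 6 and (10) give $\phi(\cdot+s_*)>\psi$. For $s$ slightly less than $s_*$, this inequality persists on $|t|\le T(s_*/2)$ by continuity, and outside this interval by (10) and monotonicity. This contradicts the definition of $s_*$.

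Thus $\phi\ge\psi$. By Lemma 6, $\phi/\psi$ is monotone. It tends to $1$ at both ends, so $\phi\equiv\psi$. $\square$

## 5. On the existence of non-monotone and non-oscillating wavefronts

For the kernel (4), the Fourier transform of $N$ is $(1+\tau(\xi^2+ic\xi))^{-1}$. Hence, as in [8], a profile $\phi$ and the function $\psi=N*\phi$ solve

$$\phi''-c\phi'+\phi G(\psi)=0,\qquad \psi''-c\psi'+(\phi-\psi)/\tau=0. \tag{11}$$

### 5.1. Behaviour at $+\infty$: proof of parts 1 and 2 of Theorem 3

Existence follows from Theorem 1, since $G^*=1$. For any semi-wavefront, put

$$V=\phi-\ln\phi-\tau\int_1^\psi G(u)\,du.$$

Then (11) gives

$$(V'-cV)'=(\phi'/\phi)^2-\tau G'(\psi)\psi'^2+(1-\psi)G(\psi).$$

The function $V'-cV$ is bounded on $\mathbb R_+$. The three terms on the right are non-negative, so they are integrable on $\mathbb R_+$. Being uniformly continuous there, they tend to zero. Thus $\phi',\psi'\to0$ and $\psi\to1$. Since $\phi'\to0$, dominated convergence gives $\phi-N*\phi\to0$. Hence $\phi(+\infty)=1$, which proves part 1.

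The linearization of (11) at $(1,1)$ is

$$u''-cu'=v/(1+\gamma),\qquad v''-cv'=(v-u)/\tau .$$

Its eigenvalues are

$$z=\tfrac12\big(c\pm\sqrt{c^2+4\omega}\big),\qquad\text{where}\quad \tau\omega^2-\omega+\frac1{1+\gamma}=0.$$

Both values of $\omega$ have positive real part. The equilibrium is therefore hyperbolic, with two stable eigenvalues. They are real, possibly equal, if $\tau\le(1+\gamma)/4$, and non-real otherwise.

By Theorem B,

$$(\phi-1,\phi')=(u,u')+O(e^{-(\sigma+\eta)t}),$$

where $(u,v)$ is a nonzero solution of the linearization associated with the eigenvalues of real part $-\sigma<0$. Here $u\not\equiv0$, since otherwise $v\equiv0$ too. In the non-real case, $u=Ce^{-\sigma t}\cos(\beta t+\theta)$ with $C\beta\neq0$, so $\phi$ oscillates around $1$. In the real case, $u'=(C_1+C_2t)e^{-\sigma t}\not\equiv0$, so $\phi'$ eventually has a constant sign. This proves part 2.

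### 5.2. Loss of monotonicity: proof of part 3 of Theorem 3

**Lemma 9.** *Let $\gamma\ge7$ and $h(u)=(1+\gamma)G(u)/4$. The equation*

$$P'=h(u)\,(1+u/P)-1 \tag{12}$$

*has no solution on $(0,1)$ with $0<P(u)\le1-u$.*

*Proof.* Put

$$Q(u)=\frac{3u(1-u)}{2(1+2u)}.$$

On $(0,1)$, the function $h$ increases with $\gamma$, so $h\ge2(1-u)/(1+7u)$. Therefore

$$h\Big(1+\frac uQ\Big)-1-Q'\ \ge\ \frac{2(5+u)}{3(1+7u)}-\frac{5+2u+2u^2}{2(1+2u)^2}=\frac{(1-u)(5-22u+26u^2)}{6(1+7u)(1+2u)^2}>0,$$

because $22^2<4\cdot5\cdot26$.

Suppose that $P$ exists. Then $D=P-Q$ satisfies

$$D'>-\frac{hu}{PQ}\,D .$$

If $D(u_0)\le0$, then $D$ is negative and increasing on $(0,u_0)$. Since $Q(0)=0$, this makes $P$ negative near $0$. Hence $W=D/Q$ is positive.

As $u\to1$, we have $hu/Q=\frac12+O(Q)$ and $Q'=-\frac12+O(Q)$. So, for some constant $C$,

$$(\ln W)'>-\frac{hu}{(1+W)Q^2}-\frac{Q'}Q\ge\frac{W}{2(1+W)Q}-C\quad\text{on }[1/2,1).$$

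This shows first that $W$ is bounded away from zero on $[1/2,1)$. Since $\int^1du/Q=+\infty$, it then shows that $W\to+\infty$ as $u\to1$. But $1+W\le(1-u)/Q\to2$, a contradiction. $\square$

Suppose now that part 3 fails for some $\gamma\ge7$. Then there are wavefronts $\phi_n\le1$ with $c_n\to+\infty$ and $\tau_n\to\tau:=(1+\gamma)/4$. By (8), $\phi_n$ is non-decreasing, and so is the corresponding function $\psi_n$. Normalize by $\phi_n(0)=1/2$, and put $\Phi_n(t)=\phi_n(c_nt)$, $\Psi_n(t)=\psi_n(c_nt)$. Formula (8) gives

$$\Phi_n'(t)=\int_0^{+\infty}e^{-s}\,[\Phi_nG(\Psi_n)](t+s/c_n^2)\,ds,\qquad \Psi_n'(t)=\int_0^{+\infty}e^{-s}\,\frac{[\Phi_n-\Psi_n](t+s/c_n^2)}{\tau_n}\,ds.$$

These derivatives are uniformly bounded. A subsequence therefore converges locally uniformly to non-decreasing functions $\Phi,\Psi:\mathbb R\to[0,1]$ satisfying

$$\Phi'=\Phi G(\Psi),\qquad\tau\Psi'=\Phi-\Psi,\qquad\Phi(0)=1/2 .$$

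Their limits at $\mp\infty$ are equilibria, so they equal $(0,0)$ and $(1,1)$, respectively. Since $\Phi>0=\Phi(-\infty)$,

$$\Psi(t)=\int_0^{+\infty}e^{-s}\Phi(t-\tau s)\,ds<\Phi(t).$$

Thus $\Psi'>0$, and we can regard $P=\Phi-\Psi$ as a function of $u=\Psi\in(0,1)$. It solves (12) and satisfies $0<P\le1-u$, contrary to Lemma 9.

Finally, a wavefront with $\sup\phi>1$ is not monotone. By part 2, it does not oscillate when $\tau\le(1+\gamma)/4$. $\square$

## Appendix

**Theorem A** (Schauder-Tychonoff). *Let $X$ be a non-empty closed convex subset of a Fréchet space. Every continuous map $X\to X$ with relatively compact image has a fixed point.*

**Theorem B** ([4, Chapter 13, Section 4]). *Let $U_*$ be a hyperbolic equilibrium of a $C^2$ system $U'=F(U)$ in $\mathbb R^n$, and let a non-constant solution $U$ tend to $U_*$ at $+\infty$. Then there are $\sigma,\eta>0$ such that*

$$U(t)=U_*+U_1(t)+O(e^{-(\sigma+\eta)t}),\qquad t\to+\infty.$$

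*Here $U_1$ is a nonzero solution of $U_1'=DF(U_*)U_1$ lying in the sum of the generalized eigenspaces of the eigenvalues with real part $-\sigma$.*

## References

[1] H. Berestycki, G. Nadin, B. Perthame, L. Ryzhik, The non-local Fisher-KPP equation: travelling waves and steady states, Nonlinearity 22 (2009) 2813–2844.

[2] H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991) 1–37.

[3] J. Carr, A. Chmaj, Uniqueness of travelling waves for nonlocal monostable equations, Proc. Amer. Math. Soc. 132 (2004) 2433–2439.

[4] E. A. Coddington, N. Levinson, Theory of Ordinary Differential Equations, McGraw-Hill, 1955.

[5] O. Diekmann, H. G. Kaper, On the bounded solutions of a nonlinear convolution equation, Nonlinear Anal. 2 (1978) 721–737.

[6] S. R. Dunbar, Travelling wave solutions of diffusive Lotka-Volterra equations, J. Math. Biol. 17 (1983) 11–32.

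[7] J. Fang, X.-Q. Zhao, Monotone wavefronts of the nonlocal Fisher-KPP equation, Nonlinearity 24 (2011) 3043–3054.

[8] S. A. Gourley, M. A. J. Chaplain, Travelling fronts in a food-limited population model with time delay, Proc. Roy. Soc. Edinburgh Sect. A 132 (2002) 75–89.

[9] P. Hartman, Ordinary Differential Equations, Wiley, 1964.

[10] K. Hasík, J. Kopfová, P. Nábělková, S. Trofimchuk, Traveling waves in the nonlocal KPP-Fisher equation: different roles of the right and the left interactions, arXiv:1504.06902.

[11] K. Hasík, J. Kopfová, P. Nábělková, S. Trofimchuk, On the geometric diversity of wavefronts for the scalar Kolmogorov ecological equation, arXiv:1903.10339.

[12] K. Hasík, S. Trofimchuk, Slowly oscillating wavefronts of the KPP-Fisher delayed equation, Discrete Contin. Dyn. Syst. 34 (2014) 3511–3533.

[13] E. Trofimchuk, M. Pinto, S. Trofimchuk, Existence and uniqueness of monotone wavefronts in a nonlocal resource-limited model, arXiv:1902.06280.
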